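\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Lang}{\ensuremath{F^{\mathrm{ref}}_{\omega,\mu}}}
\newcommand{\Auth}{\kw{Auth}}
\newcommand{\M}{\kw{M}}
\newcommand{\Evi}{\kw{Evi}}
\newcommand{\Kit}{\kw{Kit}}
\newcommand{\Some}{\kw{Some}\,}
\newcommand{\None}{\kw{None}}
\newcommand{\fst}{\kw{fst}\,}
\newcommand{\snd}{\kw{snd}\,}
\newcommand{\inl}{\kw{inl}\,}
\newcommand{\inr}{\kw{inr}\,}
\newcommand{\enc}{\kw{enc}}
\newcommand{\dec}{\kw{dec}}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\sealed}{\mathrm{sealed}}
\newcommand{\seal}[1]{\lceil #1\rceil}
\newcommand{\cfg}[1]{\langle #1\rangle}
\newcommand{\tapp}{\langle\rangle}
\newcommand{\cat}{\mathbin{+\!\!+}}
\newcommand{\Let}[2]{\kw{let}\ #1 = #2\ \kw{in}\ }
\newcommand{\Try}[2]{\kw{let?}\ #1 = #2\ \kw{in}\ }

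\title{A Syntactic Proof of Security and Correctness\\
for Authenticated Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With an authenticated data structure, a verifier that stores only a hash can
check answers computed by an untrusted prover. The Authentikit library derives
both parties from one program. Gregersen, Agarwal, and Tassarotti proved it
secure and correct for every well-typed client in a language with higher kinds,
recursive types, and higher-order references. Their proof uses a new separation
logic, two step-indexed logical relations, and prophecy variables. This paper
proves the same two theorems from progress and preservation. We link the client
with a symbolic library that only records calls. Expanding these records yields
the prover, the verifier, and the ideal program, and one induction with three
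cases shows that they agree.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{authenticated data structure} (ADS) answers each query with a result
and a proof, which can be checked against a short digest of the data. The
standard example is the Merkle tree~\cite{merkle}, whose digest is the hash of
its root. Miller, Hicks, Katz, and Shi~\cite{miller} designed a language,
$\lambda\bullet$, whose compiler derives a prover and a verifier from an
ordinary data structure. Atkey~\cite{atkey} then replaced the compiler by a
library, Authentikit. A client is written once against an abstract interface and
is linked with a \emph{prover}, a \emph{verifier}, or an \emph{ideal}
implementation. The last does no authentication and serves as the specification.
Two properties should hold for every well-typed client:
\begin{itemize}
\item \textbf{Security}: a result that the verifier accepts without meeting a
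hash collision is the result of the ideal program.
\item \textbf{Correctness}: the verifier accepts the prover's proof, and all
three programs give the same result.
\end{itemize}

Gregersen, Agarwal, and Tassarotti~\cite{gat} gave the first proof of these
properties for the library, and it is the only one we know of. They treat the
properties as consequences of relational parametricity. They extend the Iris
separation logic to reason about collision-free executions. In that logic they
build a binary model of the type system for security and a ternary model for
correctness. The correctness proof also needs prophecy variables, since the
verifier's input is an output that the prover has yet to produce.

In this paper, we show that the two theorems need none of this machinery. The
reason is visible in the interface: \emph{every operation returns a value of
abstract type}. A call to the library therefore tells the client nothing, and
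the library may as well return a record of the call. We link the client with
such a symbolic library. Ordinary type safety says that the client never takes a
record apart, so its execution remains valid when the records are expanded into
prover, verifier, or ideal code. Type safety also says that a computation built
by the client is a $\kw{return}$, a $\kw{bind}$, or an $\kw{unauth}$. It remains
to compare the three implementations on these three forms.

After recalling the setting (Section~\ref{sec:background}), we define the
symbolic library (Section~\ref{sec:symbolic}) and prove both theorems by one
induction (Section~\ref{sec:main}). Section~\ref{sec:related} discusses the
origins of the ideas we use. Type safety is proved in
Appendix~\ref{app:lang}, and the only external result needed is the
Church--Rosser theorem for the simply typed $\lambda$-calculus. Our proof is not
mechanized, and we do not treat the further results of~\cite{gat} on optimized
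and hand-written implementations.

\section{Background}\label{sec:background}

This section recalls the library and the language, following~\cite{gat}.

\subsection{Authentikit}\label{sec:kit}

The interface has three abstract type constructors of kind $\star\to\star$:
$\Auth$ for authenticated values, $\M$ for computations, and $\Evi$ for evidence
that a type can be serialized. It has ten operations, each polymorphic in those
of $\alpha,\beta:\star$ and $\varphi:\star\to\star$ that it mentions:
\begin{align*}
\kw{return}&:\alpha\to\M\,\alpha
 &\kw{bind}&:\M\,\alpha\to(\alpha\to\M\,\beta)\to\M\,\beta\\
\kw{eauth}&:\Evi\,(\Auth\,\alpha)
 &\kw{epair}&:\Evi\,\alpha\to\Evi\,\beta\to\Evi\,(\alpha\times\beta)\\
\kw{esum}&:\Evi\,\alpha\to\Evi\,\beta\to\Evi\,(\alpha+\beta)
 &\kw{estring}&:\Evi\,\kw{string}\\
\kw{eint}&:\Evi\,\kw{int}
 &\kw{emu}&:\Evi\,(\varphi\,(\mu_\star\varphi))\to\Evi\,(\mu_\star\varphi)\\
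\kw{auth}&:\Evi\,\alpha\to\alpha\to\Auth\,\alpha
 &\kw{unauth}&:\Evi\,\alpha\to\Auth\,\alpha\to\M\,\alpha.
\end{align*}
If $T_1,\dots,T_{10}$ are these polymorphic types, read row by row, the
interface is
\[
\kw{Authentikit}\ \Auth\ \M \;=\;
T_1\times T_2\times\exists\,\Evi.\ T_3\times\dots\times T_{10}.
\]
An implementation $X$ gives a body $o_X(\bar x)$ for each operation $o$ with
parameters $\bar x$. The library $\Kit_X$ is the tuple of the ten terms
$\Lambda\cdots\Lambda\,\lambda\bar x.\,o_X(\bar x)$, with the last eight under a
$\kw{pack}$. Proofs are lists of strings. We write $\Try{x}{e}e'$ for the term
that returns $\None$ if $e$ does, and continues with $e'$ if $e$ returns
$\Some x$.

\paragraph{Prover Implementation.}
The prover keeps each authenticated value together with its hash. Its
computations are thunks that return a proof and a result.\footnote{The OCaml
listing in~\cite{gat} omits the unit argument of the prover's $\kw{bind}$, which
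its type requires. We also let $\kw{run}_V$ return an option, as it does in the
theorems of~\cite{gat}.}
\begin{align*}
\kw{return}_P(a)&=\lambda\_.\ ([\,],a)\\
\kw{bind}_P(c,f)&=\lambda\_.\ \Let{(p,b)}{c\,()}\Let{(p',a)}{f\,b\,()}(p\cat p',a)\\
\kw{auth}_P(d,a)&=(a,\kw{hash}\,(d\,a))\\
\kw{unauth}_P(d,t)&=\lambda\_.\ ([d\,(\fst t)],\fst t)\\
\kw{run}_P&=\lambda c.\ c\,()
\end{align*}

\paragraph{Verifier Implementation.}
The verifier keeps only the hash. Its computations consume a prefix of the
proof, and its evidence is a pair of a serializer and a deserializer.
\begin{align*}
\kw{return}_V(a)&=\lambda p.\ \Some(p,a)\\
\kw{bind}_V(c,f)&=\lambda p.\ \Try{(q,b)}{c\,p}f\,b\,q\\
\kw{auth}_V(d,a)&=\kw{hash}\,((\fst d)\,a)\\
\kw{unauth}_V(d,t)&=\lambda p.\ \kw{match}\ p\ \kw{with}\\
 &\qquad\mid s::q\ \kw{when}\ \kw{hash}\,s=t\ \Rightarrow\
   \Try{a}{(\snd d)\,s}\Some(q,a)\\
 &\qquad\mid \_\ \Rightarrow\ \None\\
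\kw{run}_V&=\lambda c.\,\lambda p.\ \Try{(\_,a)}{c\,p}\Some a
\end{align*}

\paragraph{Ideal Implementation.}
Evidence is ignored, so we take each of the six evidence bodies to be $()$.
Further, $\kw{run}_I=\lambda c.\ c\,()$ and
\begin{align*}
\kw{return}_I(a)&=\lambda\_.\ a
 &\kw{bind}_I(c,f)&=\lambda\_.\ f\,(c\,())\,()\\
\kw{auth}_I(d,a)&=a
 &\kw{unauth}_I(d,t)&=\lambda\_.\ t.
\end{align*}

\paragraph{Serialization.}
The format is left open in~\cite{gat}, and we leave it open as well. Take any
encoders $\enc_{\rm str}$, $\enc_{\rm int}$, $\enc_{\rm dig}$, $\enc_\times$,
$\enc_+$ into strings, defined respectively on strings, integers, digests (which
are strings), pairs of strings, and sums of strings. Take decoders such that
$\dec_k(\enc_k\,x)$ evaluates to $\Some x$. All of these are closed function
values that terminate and are \emph{pure}, meaning that they neither hash nor
use the heap. For example, one may use decimal notation for integers, a length
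prefix for pairs, and a tag for sums. The prover's evidence is
\begin{gather*}
\kw{estring}_P=\enc_{\rm str}\qquad
\kw{eint}_P=\enc_{\rm int}\qquad
\kw{eauth}_P=\lambda t.\ \enc_{\rm dig}(\snd t)\\
\begin{aligned}
\kw{epair}_P(d_1,d_2)&=\lambda x.\ \enc_\times(d_1\,(\fst x),\,d_2\,(\snd x))\\
\kw{esum}_P(d_1,d_2)&=\lambda x.\ \enc_+(\kw{case}\ x\
  (\lambda y.\,\inl(d_1\,y))\ (\lambda y.\,\inr(d_2\,y)))\\
\kw{emu}_P(d)&=\lambda x.\ d\,(\kw{unfold}\,x).
\end{aligned}
\end{gather*}
For the verifier, $\kw{estring}_V$, $\kw{eint}_V$, and $\kw{eauth}_V$ are the
pairs $(\enc_k,\dec_k)$ for $k={\rm str},{\rm int},{\rm dig}$. The other three
are $o_V(d_1,\dots)=(o_P(\fst d_1,\dots),\,\lambda s.\,D_o)$, where
\begin{align*}
D_{\kw{epair}}&=\Try{(s_1,s_2)}{\dec_\times s}\\
 &\qquad\Try{x}{(\snd d_1)\,s_1}\Try{y}{(\snd d_2)\,s_2}\Some(x,y)\\
D_{\kw{esum}}&=\Try{r}{\dec_+s}\kw{case}\ r\\
 &\qquad(\lambda s_1.\ \Try{x}{(\snd d_1)\,s_1}\Some(\inl x))\\
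 &\qquad(\lambda s_2.\ \Try{y}{(\snd d_2)\,s_2}\Some(\inr y))\\
D_{\kw{emu}}&=\Try{x}{(\snd d_1)\,s}\Some(\kw{fold}\,x).
\end{align*}
Observe that in all three implementations, every body other than that of
$\kw{auth}$ is a syntactic value.

\subsection{The \Lang{} Language}\label{sec:lang}

The language is call-by-value $F_\omega$ with recursive functions, products,
sums, existential types, iso-recursive types of every kind, higher-order
references, and a primitive $\kw{hash}$ on strings. Clients may use all of it.
Terms carry no types: $\Lambda e$ is type abstraction and $e\,\tapp$ is type
application. Appendix~\ref{app:lang} lists the rules.

A state is a triple of a heap, the set of strings hashed so far, and the index
$i$ of the hash function. The initial state is
$\sigma_i=(\emptyset,\emptyset,i)$. An execution from $\sigma_i$ is
\emph{collision-free}, written $\to^*_{\rm cf}$, if $\mathit{hash}_i$ is
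injective on the strings that it hashes.

In proofs we fix $i$ and put $H=\mathit{hash}_i$. No step reads the set of
hashed strings, so we omit it and work with \emph{configurations} $C=\cfg{e,h}$
of a closed term and a heap. A configuration \emph{terminates} if its term
reaches a value.

We take reduction to be deterministic, with fresh locations chosen as a function
of the heap's domain. This loses nothing if allocation is nondeterministic. Each
theorem assumes one execution and asserts that others exist. The domain grows at
every allocation, so some such function makes the choices of the assumed
execution.

\section{Symbolic Reasoning about Clients}\label{sec:symbolic}

We now define a fourth library, from which the other three are obtained by
expanding abbreviations.

\subsection{The Symbolic Library}

Extend the language with type \emph{constants} $\Auth,\M,\Evi:\star\to\star$,
subject to no new equations, and with two forms of term.
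\begin{itemize}
\item A \emph{call} $o(\bar u)$ applies one of the ten operations to a full list
of arguments, each a variable or a value. It is typed by any instance of the
signature of $o$. For example, $\kw{bind}(c,f):\M\,\tau$ if $c:\M\,\rho$ and
$f:\rho\to\M\,\tau$. A call is a value unless $o=\kw{auth}$.
\item A \emph{seal} $\seal a$ wraps a closed value $a$. It is a value, and
$\seal a:\Auth\,\tau$ if $a:\tau$.
\end{itemize}
There is one new reduction, the \emph{sealing step}
\[
\kw{auth}(d,a)\to\seal a.
\]
All other steps are called \emph{ordinary}. The symbolic library $\Kit_S$ has
the bodies $o_S(\bar x)=o(\bar x)$. It has type $\kw{Authentikit}\ \Auth\ \M$,
with the constant $\Evi$ as existential witness.

Write $\Sigma\vdash\cfg{e,h}:\tau$ if $e:\tau$ under the store typing $\Sigma$,
the domains of $h$ and $\Sigma$ are equal, and $h(\ell):\Sigma(\ell)$ under
$\Sigma$ for each $\ell$. We have only added datatypes that have no eliminators,
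so the textbook proof of type safety applies (Appendix~\ref{app:lang}).

\begin{lemma}[Type safety]\label{lem:safety}\leavevmode
\begin{enumerate}
\item[(a)] If $\Sigma\vdash C:\tau$, then either the term of $C$ is a value, or
$C\to C'$ with $\Sigma'\vdash C':\tau$ for some $\Sigma'\supseteq\Sigma$.
\item[(b)] A closed well-typed value is built by an introduction form for the
head constructor of its type, from components of the corresponding types. In
particular, a value of type $\Auth\,\tau$ is a seal, one of type $\Evi\,\tau$ is
a call of an evidence operation, and one of type $\M\,\tau$ is a call of
$\kw{return}$, $\kw{bind}$, or $\kw{unauth}$.
\end{enumerate}
\end{lemma}

\subsection{Projections}

Define the serialization of a closed symbolic value by structural recursion,
identifying each encoder with the function that it computes:
\begin{align*}
\ser(s)&=\enc_{\rm str}(s)
 &\ser(\inl a)&=\enc_+(\inl\ser(a))\\
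\ser(z)&=\enc_{\rm int}(z)
 &\ser(\inr a)&=\enc_+(\inr\ser(a))\\
\ser(\kw{fold}\,a)&=\ser(a)
 &\ser((a,b))&=\enc_\times(\ser(a),\ser(b))\\
\ser(\seal a)&=\enc_{\rm dig}(H(\ser(a))).
\end{align*}
On all other values let $\ser$ be the empty string.

For $X\in\{P,V,I\}$, the \emph{projection} $e^X$ of a symbolic term $e$ is the
ordinary term given by
\[
o(\bar u)^X=o_X(\bar u^X),\qquad
\seal a^P=(a^P,H(\ser(a))),\qquad
\seal a^V=H(\ser(a)),\qquad
\seal a^I=a^I,
\]
and homomorphically on every other form. Heaps and configurations are projected
componentwise. By construction,
\[
(\Kit_S)^X=\Kit_X.
\]
Projection sends values to values, by the observation at the end of
Section~\ref{sec:kit}. Hence it sends evaluation contexts to evaluation
contexts. It also satisfies $(e[v/x])^X=e^X[v^X/x]$ for closed $v$. This is an
induction on $e$: a body has no free variables besides its parameters, and a
seal is closed, as are its projections.

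\begin{lemma}[Serialization]\label{lem:ser}
If $d:\Evi\,\tau$ and $a:\tau$ are closed values, then by pure steps
\[
d^P\,a^P\to^*\ser(a),\qquad
(\fst d^V)\,a^V\to^*\ser(a),\qquad
(\snd d^V)\,\ser(a)\to^*\Some a^V.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Lemma~\ref{lem:safety}(b) gives six cases, and in each
case it gives the form of $a$.
\begin{itemize}
\item If $d$ is $\kw{estring}$ or $\kw{eint}$, then $a=a^P=a^V$ is a literal of
that type. Both serializers encode it, and the decoder recovers it.
\item If $d=\kw{eauth}$, then $a=\seal b$. With $t=H(\ser(b))$ we have
$a^P=(b^P,t)$ and $a^V=t$. Both serializers return
$\enc_{\rm dig}(t)=\ser(a)$, which decodes to $t$.
\item If $d=\kw{epair}(d_1,d_2)$, then $a=(a_1,a_2)$ with $d_j:\Evi\,\tau_j$ and
$a_j:\tau_j$. By induction both serializers return
$\enc_\times(\ser(a_1),\ser(a_2))$. The deserializer recovers the two strings,
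and from them, by induction, $a_1^V$ and $a_2^V$.
\item If $d=\kw{esum}(d_1,d_2)$, then by symmetry assume $a=\inl b$ with
$d_1:\Evi\,\tau_1$ and $b:\tau_1$. By induction both serializers return
$\enc_+(\inl\ser(b))$. The deserializer recovers $\inl\ser(b)$, and then
$\inl b^V$.
\item If $d=\kw{emu}(d_1)$, then $a=\kw{fold}\,b$ with $d_1:\Evi\,\rho$ and
$b:\rho$, where $\rho=\varphi\,(\mu_\star\varphi)$. The serializers remove the
$\kw{fold}$ and the deserializer restores it, so the claim is the induction
hypothesis for $d_1$ and $b$.\qedhere
\end{itemize}
\end{proof}

Let $\sealed(C)$ be the set of strings $\ser(a)$ such that $\seal a$ occurs, at
any depth, in the term or the heap of $C$. The next lemma says that the three
projections follow the symbolic execution, and that the verifier hashes each
string as it enters this set.

\begin{lemma}[Simulation]\label{lem:sim}
Let $\Sigma\vdash C:\tau$, and suppose that one of $C^P,C^V,C^I$ terminates.
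Then there are $\Sigma'\supseteq\Sigma$ and $C'=\cfg{v,h}$, with $v$ a value and
$\Sigma'\vdash C':\tau$, such that $C^X\to^*(C')^X$ for all three $X$. Every
string in $\sealed(C')\setminus\sealed(C)$ is hashed during
$C^V\to^*(C')^V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:safety}(a), the symbolic execution from $C$ stays well typed
and does not get stuck. Consider one of its steps.

An ordinary step inspects only literals, locations, and ordinary outermost
constructors. Projection preserves these. It also preserves values, evaluation
contexts, substitution, and the domain of the heap. So each projection takes the
same step. The step can copy or discard seals, but it cannot create one or,
since seals are closed, alter one.

In a sealing step $\kw{auth}(d,a)\to\seal a$, we have $d:\Evi\,\rho$ and
$a:\rho$ for some $\rho$. Lemma~\ref{lem:ser} gives
\[
(a^P,\kw{hash}\,(d^P a^P))\to^*\seal a^P,\qquad
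\kw{hash}\,((\fst d^V)\,a^V)\to^*\seal a^V,
\]
and the ideal projection is $a^I$ both before and after the step. The only
string that can enter $\sealed$ is $\ser(a)$, and the verifier has just hashed
it.

A sealing step decreases the number of $\kw{auth}$ calls in the term. An
infinite symbolic execution would therefore contain infinitely many ordinary
steps, and all three projections would diverge. So the execution is finite, and
we take $C'$ to be its last configuration.
\end{proof}

\section{Security and Correctness}\label{sec:main}

A type is \emph{primitive} if it is built from $\kw{unit}$, $\kw{bool}$,
$\kw{int}$, and $\kw{string}$ by products and sums. In the two theorems, $\tau$
is primitive, $i$ is any hash index, and $e$ is any term of \Lang{} with
\[
\emptyset\mid\emptyset\vdash e:
\forall\,\Auth,\M:\star\to\star.\ \kw{Authentikit}\ \Auth\ \M\to\M\,\tau.
\]
We abbreviate $e\,\tapp\,\tapp\,\Kit_X$ by $E_X$.

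\begin{theorem}[Security]\label{thm:sec}
If $p$ is a list of strings and
$\cfg{\kw{run}_V\,E_V\,p,\sigma_i}\to^*_{\rm cf}\cfg{\Some v,\sigma}$, then
$\cfg{\kw{run}_I\,E_I,\sigma_i}\to^*\cfg{v,\sigma'}$ for some $\sigma'$.
\end{theorem}

\begin{theorem}[Correctness]\label{thm:cor}
If $\cfg{\kw{run}_P\,E_P,\sigma_i}\to^*\cfg{(p,v),\sigma}$, then for some
$\sigma'$ and $\sigma''$,
\[
\cfg{\kw{run}_V\,E_V\,p,\sigma_i}\to^*\cfg{\Some v,\sigma'}
\quad\text{and}\quad
\cfg{\kw{run}_I\,E_I,\sigma_i}\to^*\cfg{v,\sigma''}.
\]
\end{theorem}

These are the theorems of \cite[Sections 4 and 5]{gat}, except that
Theorem~\ref{thm:cor} does not assume a collision-free execution. That
assumption is needed in~\cite{gat} for a caching variant of the library.

\subsection{Agreement of Computations}

Both theorems follow from one lemma: if any of the three parties finishes a
computation successfully, then all three do, and their results are projections
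of one symbolic value. For $C=\cfg{e,h}$, write $C\cdot u$ for $\cfg{e\,u,h}$.

\begin{lemma}[Agreement]\label{lem:agree}
Let $\Sigma\vdash C:\M\,\tau$, where $\tau$ need not be primitive. Assume one of
the following.
\begin{enumerate}
\item[(P)] $C^P\cdot()$ terminates.
\item[(I)] $C^I\cdot()$ terminates.
\item[(V)] For a list of strings $p$, $C^V\cdot p$ terminates with a result
other than $\None$, and $H$ is injective on a set $U$ containing $\sealed(C)$
and all strings hashed in this execution.
\end{enumerate}
Then there are a list of strings $w$, a value $a$, a heap $h$, and
$\Sigma'\supseteq\Sigma$ such that $\Sigma'\vdash\cfg{a,h}:\tau$ and
\begin{align}
C^P\cdot()&\to^*\cfg{(w,a^P),h^P},\label{eq:P}\\
C^I\cdot()&\to^*\cfg{a^I,h^I},\label{eq:I}\\
C^V\cdot(w\cat q)&\to^*\cfg{\Some(q,a^V),h^V}
  \quad\text{for every list of strings }q.\label{eq:V}
\end{align}
Under (V), moreover, $w$ is a prefix of $p$ and $\sealed(\cfg{a,h})\subseteq U$.
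\end{lemma}

\begin{proof}
We use strong induction on the length of the assumed execution. That execution
begins by evaluating a projection of $C$ to a value, so Lemma~\ref{lem:sim}
applies, and it suffices to treat the configuration $C'$ that it provides. By
determinism, the assumption passes to $C'$ with an execution that is no longer.
Under (V) this uses $\sealed(C')\subseteq U$, which holds because the newly
sealed strings were hashed in the assumed execution.

We may thus suppose that $C=\cfg{v,h_0}$ with $v$ a value.
Lemma~\ref{lem:safety}(b) leaves three cases.

\medskip\noindent\emph{Case $v=\kw{return}(a)$, with $a:\tau$.}
Take $w=[\,]$ and $h=h_0$. Each of \eqref{eq:P}--\eqref{eq:V} is a
$\beta$-step, and $\sealed(\cfg{a,h})=\sealed(C)$.

\medskip\noindent\emph{Case $v=\kw{unauth}(d,\seal a)$, with $d:\Evi\,\tau$ and
$a:\tau$.}
Take $w=[\ser(a)]$ and $h=h_0$. The ideal program returns $a^I$. By
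Lemma~\ref{lem:ser} the prover returns $(w,a^P)$. On input $\ser(a)::q$ the
verifier's test succeeds, since $\seal a^V=H(\ser(a))$, and by
Lemma~\ref{lem:ser} it returns $\Some(q,a^V)$.

Under (V), the verifier does not reject $p$. Hence $p$ has a first element $s$,
which the verifier hashes, and $H(s)=H(\ser(a))$. Now $s\in U$ and
$\ser(a)\in\sealed(C)\subseteq U$, so $s=\ser(a)$. Thus $w$ is a prefix of $p$.
Also $\sealed(\cfg{a,h})\subseteq\sealed(C)\subseteq U$.

\medskip\noindent\emph{Case $v=\kw{bind}(c,f)$, with $c:\M\,\rho$ and
$f:\rho\to\M\,\tau$.}
Put $C_0=\cfg{c,h_0}$. After a $\beta$-step, each implementation of $\kw{bind}$
runs its projection of $c$ in an evaluation context. So the assumed execution
contains a strictly shorter terminating execution of $C_0^P\cdot()$,
$C_0^I\cdot()$, or $C_0^V\cdot p$, respectively. Under (V) its result is not
$\None$, which $\kw{bind}_V$ would propagate, and $\sealed(C_0)\subseteq U$. The
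induction hypothesis gives $w_1$ and $\Sigma_1\vdash\cfg{b,h_1}:\rho$, with
$\Sigma_1\supseteq\Sigma$, that satisfy \eqref{eq:P}--\eqref{eq:V} for $C_0$.
Put $C_1=\cfg{f\,b,h_1}$, so that $\Sigma_1\vdash C_1:\M\,\tau$. From the code
of $\kw{bind}$ we obtain
\begin{equation}\label{eq:bind}
\begin{aligned}
C^P\cdot()&\to^*\cfg{\Let{(p',x)}{f^P\,b^P\,()}(w_1\cat p',x),\ h_1^P},\\
C^I\cdot()&\to^*C_1^I\cdot(),\\
C^V\cdot(w_1\cat r)&\to^*C_1^V\cdot r\quad\text{for every list of strings }r.
\end{aligned}
\end{equation}
Under (V) we also have $p=w_1\cat p_1$ for some $p_1$, and
\[
\sealed(C_1)\subseteq\sealed(C)\cup\sealed(\cfg{b,h_1})\subseteq U.
\]
By \eqref{eq:bind} and determinism, the assumed execution contains a strictly
shorter terminating execution of $C_1^P\cdot()$, $C_1^I\cdot()$, or
$C_1^V\cdot p_1$. Under (V) its result is that of the whole execution, and so is
not $\None$. A second use of the induction hypothesis gives $w_2$ and
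$\Sigma'\vdash\cfg{a,h}:\tau$, with $\Sigma'\supseteq\Sigma_1$, that satisfy
\eqref{eq:P}--\eqref{eq:V} for $C_1$.

Take $w=w_1\cat w_2$. Continuing \eqref{eq:bind} by these executions, with
$r=w_2\cat q$, proves \eqref{eq:P}--\eqref{eq:V} for $C$. Under (V), the second
use of the hypothesis also shows that $\sealed(\cfg{a,h})\subseteq U$ and that
$w_2$ is a prefix of $p_1$. Hence $w$ is a prefix of $p$.
\end{proof}

\subsection{Security and Correctness of Authentikit}

\begin{proof}[Proof of Theorems~\ref{thm:sec} and~\ref{thm:cor}]
Let $C=\cfg{e\,\tapp\,\tapp\,\Kit_S,\emptyset}$. Instantiating the type of $e$
at the constants $\Auth$ and $\M$ gives $\emptyset\vdash C:\M\,\tau$. The client
contains no calls or seals, so $C^X=\cfg{E_X,\emptyset}$ and
$\sealed(C)=\emptyset$.

Up to a $\beta$-step, $\kw{run}_P\,E_P$ and $\kw{run}_I\,E_I$ execute as
$E_P\,()$ and $E_I\,()$. Likewise $\kw{run}_V\,E_V\,p$ executes as $E_V\,p$ and
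then drops the unused part of the proof. The hypothesis of
Theorem~\ref{thm:cor} therefore gives (P). The hypothesis of
Theorem~\ref{thm:sec} gives (V), with $U$ the set of strings that the verifier
hashes.

In either case, let $w$ and $a$ be as in Lemma~\ref{lem:agree}. Since $\tau$ is
primitive, Lemma~\ref{lem:safety}(b) shows that $a$ consists of literals, pairs,
and injections. Hence $a^P=a^V=a^I=a$.

For security, $p=w\cat q$ for some $q$. By \eqref{eq:V} and determinism $v=a$,
and by \eqref{eq:I} the ideal program returns $v$.

For correctness, \eqref{eq:P} and determinism give $(p,v)=(w,a)$. Then
\eqref{eq:V} with $q=[\,]$ and \eqref{eq:I} give the two required executions.
\end{proof}

The same argument yields two more facts. A proof accepted without a collision
begins with the honest prover's proof, by case (V). If the ideal program
terminates, then the prover returns the same value with a proof that the
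verifier accepts, by case (I).

\section{Related Work}\label{sec:related}

\paragraph{Verification of Authenticated Data Structures.}
The theorems, the formal version of Atkey's library, and the use of
collision-free executions are due to Gregersen et al.~\cite{gat}. Our invariant
$\sealed(C)\subseteq U$ does the job of their $\mathit{hashed}$ resource, and the
collision argument for $\kw{unauth}$ is the usual one, found there and
in~\cite{miller}. What differs is how this argument is extended to all clients.
They interpret every type as a relation and show that every typing rule respects
the interpretation, once for each model. We interpret no types, and references
and recursive types need no step-indexing. In return, their models can
accommodate ill-typed, hand-written code, which our argument does not address.

Miller et al.~\cite{miller} prove security and correctness of $\lambda\bullet$
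syntactically, using an inductive three-way agreement relation. Brun and
Traytel~\cite{brun} correct and mechanize that proof. Our projections play the
role of this relation, and the two facts at the end of Section~\ref{sec:main}
are the analogues of statements in~\cite{miller}. In $\lambda\bullet$,
authentication is built into the language. The symbolic library is what brings a
polymorphic client of an ordinary library within reach of a syntactic argument.

\paragraph{Syntactic Type Abstraction.}
Grossman, Morrisett, and Zdancewic~\cite{gmz} prove abstraction properties by
subject reduction, using extra syntax to track values of abstract type. They
note that this extends to state and recursive types without a model. Pottier and
Simonet~\cite{ps} prove noninterference by viewing two executions as projections
of one execution in an extended language. Our proof applies both ideas. Seals go
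back to Morris~\cite{morris}, naming closures by constructors to
Reynolds~\cite{reynolds}, and representing monadic computations as terms appears
in Hughes~\cite{hughes}. The type safety proof follows Wright and
Felleisen~\cite{wf} and Pierce~\cite{tapl}.

\section{Conclusion}

A well-typed client of Authentikit can pass around what the library returns but
cannot inspect it. Its prover, verifier, and ideal versions are therefore
projections of one symbolic program. Security and correctness then reduce to
type safety and a comparison of the three implementations on $\kw{return}$,
$\kw{bind}$, and $\kw{unauth}$.

\appendix

\section{Type System and Type Safety}\label{app:lang}

Kinds are $\kappa::=\star\mid\kappa\to\kappa$. Types are the simply typed
$\lambda$-terms over these kinds with the constants $\kw{unit}$, $\kw{bool}$,
$\kw{int}$, $\kw{string}$, $\times$, $+$, $\to$, $\kw{ref}$, and
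\[
\forall_\kappa,\exists_\kappa:(\kappa\to\star)\to\star,\qquad
\mu_\kappa:(\kappa\to\kappa)\to\kappa.
\]
Type equivalence $\equiv$ is $\beta\eta$-conversion. We write
$\forall\alpha.\tau$ for $\forall_\kappa(\lambda\alpha{:}\kappa.\,\tau)$, and
similarly for $\exists$ and $\mu$. The ordinary values are
\[
v::=()\mid\kw{true}\mid\kw{false}\mid z\mid s\mid\ell\mid(v,v)\mid\inl v\mid
\inr v\mid\kw{rec}\,f\,x=e\mid\Lambda e\mid\kw{pack}\,v\mid\kw{fold}\,v.
\]
Evaluation is call-by-value and right to left, and never goes under a binder.

A term is typed under a kind context $\Theta$, a type context $\Gamma$, and a
store typing $\Sigma$ that maps locations to closed types. For clients, $\Sigma$
is empty. In the rules below, all types are well kinded, bound variables are
fresh, and only additions to the contexts are shown.
\[
\begin{array}{l@{\quad\text{if}\quad}l}
e:\tau' & e:\tau\text{ and }\tau\equiv\tau'\\
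(\kw{rec}\,f\,x=e):\rho\to\tau & e:\tau\text{ under }f:\rho\to\tau,\ x:\rho\\
e_1\,e_2:\tau & e_1:\rho\to\tau\text{ and }e_2:\rho\\
\Lambda e:\forall\alpha.\tau & e:\tau\text{ under }\alpha\\
e\,\tapp:\tau[\rho/\alpha] & e:\forall\alpha.\tau\\
\kw{pack}\,e:\exists\alpha.\tau & e:\tau[\rho/\alpha]\\
(\kw{unpack}\ e_1\ \kw{as}\ x\ \kw{in}\ e_2):\tau' &
  e_1:\exists\alpha.\tau,\ e_2:\tau'\text{ under }\alpha,\,x:\tau,
  \text{ and }\alpha\notin\tau'\\
\kw{fold}\,e:(\mu\alpha.\tau)\,\bar\rho &
  e:\tau[\mu\alpha.\tau/\alpha]\,\bar\rho\\
\kw{unfold}\,e:\tau[\mu\alpha.\tau/\alpha]\,\bar\rho &
  e:(\mu\alpha.\tau)\,\bar\rho\\
\ell:\kw{ref}\,\tau & \Sigma(\ell)=\tau\\
\kw{hash}\,e:\kw{string} & e:\kw{string}
\end{array}
\]
Literals, conditionals, products, sums, allocation, reading, and assignment have
their simply typed rules and usual reductions. Built-in operators take operands
of base type (or locations, for equality), are total on them, and return values
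of primitive type. The remaining reductions are
\begin{gather*}
(\kw{rec}\,f\,x=e)\,v\to e[(\kw{rec}\,f\,x=e)/f,\,v/x],\qquad
(\Lambda e)\,\tapp\to e,\qquad \kw{hash}\,s\to H(s),\\
\kw{unpack}\ (\kw{pack}\,v)\ \kw{as}\ x\ \kw{in}\ e\to e[v/x],\qquad
\kw{unfold}\,(\kw{fold}\,v)\to v.
\end{gather*}

\begin{proof}[Proof of Lemma~\ref{lem:safety}]
\emph{Substitution.} Typing is preserved by enlarging the contexts or $\Sigma$,
by substituting a type for a type variable of the same kind, and by substituting
a closed value for a variable of the same type. Each is an induction on the
derivation, since every rule is stable under these operations. This includes the
rules for calls and seals, which bind nothing and are schematic in their types.

\emph{Canonical forms.} By the Church--Rosser theorem~\cite{bds}, two
$\beta\eta$-convertible simply typed terms have a common reduct. A type
$k\,\tau_1\cdots\tau_n$ with a constant head $k$ can reduce only inside its
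arguments. So two equivalent types of this shape have the same head and
equivalent arguments. For the three binders, note also that
$\lambda\alpha.\tau\equiv\lambda\alpha.\tau'$ and $\rho\equiv\rho'$ imply
$\tau[\rho/\alpha]\equiv\tau'[\rho'/\alpha]$.

A derivation for a closed value ends in the one rule for its outermost form,
followed by conversions. That rule concludes with a type that has a constant
head. Conversions change neither the head nor, up to $\equiv$, the arguments. So
the form of the value matches the head of its type, and the premises of the rule
give its components the corresponding types. This proves (b).

\emph{Progress.} A closed well-typed term that is not a value is $K[r]$ for an
evaluation context $K$. Here $r$ is an elimination, a heap operation, a built-in
operator, a hash, or an $\kw{auth}$ call, and its operands are evaluated. As $K$
binds nothing, $r$ has a closed type. An $\kw{auth}$ call always steps. In the
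other cases, (b) shows that the operands have the forms that the reduction rule
requires, and a well-typed location lies in the heap. So $r$ steps.

\emph{Preservation.} It suffices to show that the reduct has the type of $r$ and
that the heap stays well typed, since the derivation for $r$ can then be
replaced within the derivation for $K[r]$. We invert the typing of the operands
by (b).
\begin{itemize}
\item For application, use value substitution. For type application, use type
substitution.
\item For $\kw{unpack}$, substitute the witness type and then the value. The
result type does not mention $\alpha$ and is unchanged.
\item For $\kw{unfold}$, $\kw{fst}$, and $\kw{snd}$, the reduct is a component
of the operand, which has the required type by (b). For conditionals and
$\kw{case}$, it is a branch, applied in the latter case to such a component.
\item Allocation extends $\Sigma$ by the closed type of the stored value. For
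reading and assignment, $\ell:\kw{ref}\,\rho$ implies
$\rho\equiv\Sigma(\ell)$.
\item Built-in operators and $\kw{hash}$ return values of their result types.
\item For sealing, the rule for $\kw{auth}(d,a):\Auth\,\rho$ has the premise
$a:\rho$, which gives $\seal a:\Auth\,\rho$.
\end{itemize}
This proves (a).
\end{proof}

\section{Variations of the Model}\label{app:variants}

The text of~\cite{gat} gives neither the code of most evidence operations nor
the reduction rules for $\kw{fold}$. The proof does not depend on how we filled
these in.

\paragraph{Other Evidence Code.}
The statement of Lemma~\ref{lem:ser} is what~\cite{gat} asks of this code: the
serializers compute one function of the data, whichever evidence is used, and
the deserializers invert it. Outside that lemma we never unfold $\ser$, and we
use only that the evidence bodies are values. If a body instead performs a
terminating pure computation before returning, let the call $o(\bar v)$ step to
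a new closed value $o^*(\bar v)$. This value is typed like the call and projects
to the value returned. In Lemma~\ref{lem:sim}, the new step is matched by that
computation. Like a sealing step, it decreases the number of unevaluated calls.

\paragraph{Erased Folds.}
Suppose that $\kw{fold}\,v$ and $\kw{unfold}\,v$ both reduce to $v$. Give the
symbolic language the steps $\kw{fold}\,v\to\kw{fold}^*v$ and
$\kw{unfold}\,(\kw{fold}^*v)\to v$. Here $\kw{fold}^*v$ is a value, typed and
serialized like $\kw{fold}\,v$, with projection $v^X$. Each of these steps is
matched by one step of each projection, and all proofs apply with
$\kw{fold}^*$ as the introduction form for $\mu$.

\end{document}
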